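\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\chihat}{\widehat{\chi}}

\begin{document}
\title{A short proof of positivity for Stanley's character polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Stanley's polynomial $F_k(\bp;\bq)$ gives the normalized character of a
$k$-cycle at a union of rectangles. Rattan proved that the three highest
homogeneous components of $(-1)^kF_k(\bp;-\bq)$ have nonnegative
coefficients, and that all components do if Kerov's polynomials are
C-positive. We give a short, unconditional proof for all components at once.
It starts from Frobenius' classical expression for the character as a
coefficient of $z^{-1}$, and rests on the fact that this coefficient is
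unchanged when $z$ is translated.
\end{abstract}

\section{Introduction}

For partitions $\omega,\lambda\vdash n$, write $\chi_\omega(\lambda)$ for the
value on cycle type $\lambda$ of the irreducible character of
$\mathfrak{S}_n$ indexed by $\omega$. Put $(x)_k=x(x-1)\cdots(x-k+1)$. If
$\mu\vdash k\le n$, the \emph{normalized character} is
\[
 \chihat_\omega(\mu\,1^{n-k})
 =(n)_k\,\frac{\chi_\omega(\mu\,1^{n-k})}{\chi_\omega(1^n)}.
\]
Given positive integers $\bp=(p_1,\dots,p_m)$ and $\bq=(q_1,\dots,q_m)$ with
$q_1>\dots>q_m$, let $\bp\times\bq$ be the partition in which $q_i$ occurs
$p_i$ times. Stanley \cite{St} showed that
\[
 F_\mu(\bp;\bq)=\chihat_{\bp\times\bq}(\mu\,1^{n-k})
\]
is a polynomial in the $p$'s and $q$'s. When $\mu$ has the single part $k$ we
write $F_k$; these are \emph{Stanley's character polynomials}. Throughout, a
polynomial or series is called \emph{positive} if none of its coefficients is
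negative.

\subsection{Main results}

The following is the positivity assertion of \cite[Conjecture 1]{St}.

\begin{conjecture}[Stanley]\label{conj}
If $\mu\vdash k$, then $(-1)^kF_\mu(\bp;-\bq)$ is positive.
\end{conjecture}

Rattan \cite[Section 4]{Ra} studied the case of one part. He proved that the
terms of degrees $k+1$, $k-1$ and $k-3$ in $(-1)^kF_k(\bp;-\bq)$ are positive;
the first of these had also been treated by Elizalde (see \cite{St}). He
further showed that positivity in every degree would follow from the
C-positivity of Kerov's polynomials. His proofs use Kerov's polynomials,
Lagrange inversion and the C-expansions of Goulden and Rattan \cite{GR}. All
of these positivity statements, including the conditional one, are contained
in the theorem that we prove here.

\begin{theorem}\label{thm:main}
For all $k,m\ge1$, the polynomial $(-1)^kF_k(\bp;-\bq)$ is positive.
\end{theorem}

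The statement is not new. F\'eray \cite{Fe} settled Conjecture \ref{conj} by
proving a formula, proposed by Stanley, in terms of coloured factorizations of
permutations. The simplest earlier proof known to us is that of F\'eray and
\'Sniady \cite[Section 2]{FS}. They compute a trace with a Young symmetrizer,
reduce the resulting factorizations from $\mathfrak{S}_n$ to
$\mathfrak{S}_k$, remove an injectivity condition by a sign-reversing
involution, and pass to colourings of cycles. This gives more than we do,
namely every $\mu$ and a meaning for the coefficients, but the same steps are
taken when $\mu$ has one part. Our proof needs neither Young symmetrizers nor
factorizations. It takes the formula by which Stanley showed that $F_k$ is a
polynomial, and reads off positivity by one induction on $k$.

The closest approach is that of Rattan and \'Sniady \cite{RS}, who also expand
Frobenius' formula as a product of translates of one series. They obtain
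positivity in \emph{shifted} Boolean cumulants, which does not suffice here,
and they conjecture it for the unshifted (twisted) ones. Koshida \cite{Ko}
proved their conjecture using Khovanov's Heisenberg category. The case $j=-1$,
$h=1$ of Theorem \ref{thm:key} below is the nonnegativity in that conjecture
for one cycle. Our contribution is the identity \eqref{eq:key} and the
induction that it makes possible; we have not found these in the literature.

\subsection{Frobenius' formula}

All series are Laurent series in descending powers of the variable, rational
functions are expanded at infinity, and $[z^j]f$ is the coefficient of $z^j$
in $f$. For $i<0$ the expansion of $(z+a)^i$ is $z^i$ plus lower powers. With
the binomial theorem, this gives
\begin{align}
 [z^{-1}]\,f(z+a)&=[z^{-1}]\,f(z),\label{eq:res}\\
 [z^j]\,f(z+a)&=\sum_{i\ge j}\binom{i}{j}a^{i-j}\,[z^i]f(z)
 \qquad(j\ge0).\label{eq:poly}
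\end{align}
The only result that we quote is the following; see
\cite[Example I.7.7]{Ma}, or the proof of \cite[Proposition 1]{St}.

\begin{theorem}[Frobenius]\label{thm:frob}
Let $\omega\vdash n$ have $N$ parts, and set $l_s=\omega_s+N-s$ and
$\varphi(x)=\prod_{s=1}^N(x-l_s)$. For $1\le k\le n$,
\[
 \chihat_\omega(k\,1^{n-k})
 =-\frac1k\,[x^{-1}]\,\frac{(x)_k\,\varphi(x-k)}{\varphi(x)}.
\]
\end{theorem}

We recall why this holds. Removing a border strip of size $k$ replaces some
$l_s$ by $l_s-k$. So the Murnaghan--Nakayama rule and the degree formula
$\chi_\omega(1^n)=n!\prod_{s<t}(l_s-l_t)/\prod_s l_s!$ give
\[
 \chihat_\omega(k\,1^{n-k})
 =\sum_s (l_s)_k\prod_{t\ne s}\frac{l_s-k-l_t}{l_s-l_t},
\]
which is $-1/k$ times the sum of the residues of
$(x)_k\varphi(x-k)/\varphi(x)$.

\section{The Series $H$ for the Shape $\bp\times\bq$}

Let $r_i=p_1+\dots+p_i$, with $r_0=0$, and define
\[
 H(z)=H_{\bp;\bq}(z)
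 =(z-r_m)\prod_{i=1}^m\frac{z-q_i-r_{i-1}}{z-q_i-r_i}.
\]
The next proposition collects two known calculations. The first is a form of
the one in \cite[Proposition 1]{St}. The second is the factorization found by
Rattan \cite[Section 4.2]{Ra}, in whose notation our $H(z)$ is
$z\,\phi_{\bp;-\bq}(-1/z)$. We prove both.

\begin{proposition}\label{prop:H}
For $k\ge1$,
\begin{equation}\label{eq:F}
 (-1)^kF_k(\bp;-\bq)=\frac1k\,[z^{-1}]\,H(z+1)H(z+2)\cdots H(z+k).
\end{equation}
Moreover, $H(z)=z+\sum_{j\ge0}b_jz^{-j-1}$, where each $b_j$ is a positive
polynomial in the $p$'s and $q$'s.
\end{proposition}

\begin{proof}
In Theorem \ref{thm:frob} take $\omega=\bp\times\bq$. Then $N=r_m$, and
$l_s=q_i+N-s$ for $r_{i-1}<s\le r_i$. With $x=N-z$, the product over each
rectangle telescopes:
\[
 \frac{x\,\varphi(x-1)}{\varphi(x)}
 =(r_m-z)\prod_{i=1}^m\ \prod_{s=r_{i-1}+1}^{r_i}\frac{z+q_i-s+1}{z+q_i-s}
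 =-H_{\bp;-\bq}(z).
\]
Multiplying these identities at $z,z+1,\dots,z+k-1$ gives
$(x)_k\varphi(x-k)/\varphi(x)$ on the left. Since $[x^{-1}]=-[z^{-1}]$, we get
\[
 F_k(\bp;\bq)=\frac{(-1)^k}{k}\,[z^{-1}]\prod_{j=0}^{k-1}H_{\bp;-\bq}(z+j).
\]
Both sides are polynomials and they agree at all shapes with $n\ge k$, so they
are identical. Replacing $\bq$ by $-\bq$ and using \eqref{eq:res} gives
\eqref{eq:F}.

For the second assertion, note that
$(z-r_i)(z-q_i-r_{i-1})-(z-r_{i-1})(z-q_i-r_i)=p_iq_i$. Hence
\[
 H(z)=z\prod_{i=1}^m\frac{(z-r_i)(z-q_i-r_{i-1})}{(z-r_{i-1})(z-q_i-r_i)}
 =z\prod_{i=1}^m\left(1+\frac{p_iq_i}{(z-r_{i-1})(z-q_i-r_i)}\right).
\]
Now expand each fraction using $1/(z-a)=\sum_{j\ge0}a^jz^{-j-1}$.
\end{proof}

\section{Positivity of Stanley's Polynomials}

Although $H(z)$ is positive, its translates are not; for instance,
$[z^{-2}]H(z+1)=b_1-b_0$. To see why the negative terms cancel in
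\eqref{eq:F}, we replace the step $1$ by an indeterminate $h$ and compare $h$
with $-h$.

\subsection{Terms of Every Degree}

For $k\ge0$, define
\[
 V_k(z)=H(z+h)H(z+2h)\cdots H(z+kh)=\sum_j v_{k,j}(h)\,z^j.
\]

\begin{theorem}\label{thm:key}
Let $H(z)=z+B(z)$, where $B(z)=\sum_{j\ge0}b_jz^{-j-1}$. For all $k\ge0$ and
$j\ge-1$, the coefficient $v_{k,j}(h)$ is a positive polynomial in
$h,b_0,b_1,\dots$.
\end{theorem}

\begin{proof}
Put $c=(k+1)h$. Replacing $z$ by $z+h$ turns $H(z)V_k(z)$ into
$H(z+c)V_k(z)$, so by \eqref{eq:res} these two series have the same
coefficient of $z^{-1}$. As $H(z+c)-H(z)=c+B(z+c)-B(z)$, this says that
\[
 c\,[z^{-1}]V_k(z)=[z^{-1}]\bigl(B(z)-B(z+c)\bigr)V_k(z)
 =[z^{-1}]\,B(z)\bigl(V_k(z)-V_k(z-c)\bigr),
\]
where the second equality is \eqref{eq:res} again. But
$V_k(z-c)=H(z-kh)\cdots H(z-h)$ is $V_k(z)$ with $h$ replaced by $-h$.
Therefore
\begin{equation}\label{eq:key}
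 (k+1)\,h\,v_{k,-1}(h)=\sum_{j\ge0}b_j\bigl(v_{k,j}(h)-v_{k,j}(-h)\bigr).
\end{equation}

We now use induction on $k$, starting from $V_0=1$. Let $k\ge1$. For $i\ge0$,
\[
 [z^i]\,H(z)V_{k-1}(z)=v_{k-1,i-1}(h)+\sum_{j\ge0}b_j\,v_{k-1,i+j+1}(h)
\]
is positive by the induction hypothesis. Since $V_k(z)$ is $H(z)V_{k-1}(z)$
with $z$ replaced by $z+h$, equation \eqref{eq:poly} shows that $v_{k,j}(h)$
is positive for $j\ge0$. Each difference in \eqref{eq:key} is twice the odd
part in $h$ of one of these polynomials, and so is positive too. Hence
$v_{k,-1}(h)$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:F} we have $(-1)^kF_k(\bp;-\bq)=v_{k,-1}(1)/k$. This is a
positive polynomial in the $b_j$ by Theorem \ref{thm:key}, and the $b_j$ are
positive in the $p$'s and $q$'s by Proposition \ref{prop:H}.
\end{proof}

For example, the nonnegative powers of $z$ in $V_2(z)$ add up to
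$(z+h)(z+2h)+2b_0$, so \eqref{eq:key} reads $3h\,v_{2,-1}=6h\,b_1$. Continuing
in this way, the values of $(-1)^kF_k(\bp;-\bq)$ for $k=1,2,3,4$ are
\[
 b_0,\qquad b_1,\qquad b_2+b_0^2+b_0,\qquad b_3+3b_0b_1+5b_1.
\]
For a single rectangle $b_j=pq(p+q)^j$, and the last expression becomes
\[
 p^4q+6p^3q^2+6p^2q^3+pq^4+5p^2q+5pq^2,
\]
in agreement with the data in \cite{St}.

\subsection{Terms of Degree $k+1$ and $k-1$}

The proof is complete, but we note that the explicit formulas of
\cite[Sections 4.2 and 4.3]{Ra} can also be recovered without Kerov's
polynomials. The polynomial $v_{k,-1}(h)$ is homogeneous of degree $k+1$ in
$h$, $\bp$ and $\bq$, and it is even in $h$ by \eqref{eq:key}. So only the
degrees $k+1-2g$ occur in $(-1)^kF_k(\bp;-\bq)$, and the terms of that degree
are $\frac1k[h^{2g}]v_{k,-1}(h)$.

\begin{proposition}[Rattan]
The terms of degree $k+1$ and, for $k\ge3$, of degree $k-1$ in
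$(-1)^kF_k(\bp;-\bq)$ are, respectively,
\[
 \frac1k\,[z^{-1}]\,H(z)^k
 \qquad\text{and}\qquad
 \frac{k(k+1)}{24}\,[z^{-1}]\,H(z)^{k-1}H''(z).
\]
\end{proposition}

\begin{proof}
The first formula is the case $h=0$. For the second, \eqref{eq:res} gives
$v_{k,-1}(h)=[z^{-1}]\prod_{j=1}^kH(z+c_jh)$ with $c_j=j-(k+1)/2$. Here
$\sum c_j=0$ and $\sum c_j^2=(k^3-k)/12$, so the coefficient of $h^2$ in the
product is
\[
 \frac{k^3-k}{24}\left(H^{k-1}H''-H^{k-2}(H')^2\right).
\]
The derivative of $H^{k-1}H'$ has no term in $z^{-1}$, and hence
$[z^{-1}]H^{k-2}(H')^2=-\frac1{k-1}[z^{-1}]H^{k-1}H''$. Substituting this and
dividing by $k$ gives the second formula.
\end{proof}

\end{document}
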